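\documentclass[journal,draftcls,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\xb}{\boldsymbol{x}}
\newcommand{\Xb}{\boldsymbol{X}}
\newcommand{\sv}{\boldsymbol{s}}
\newcommand{\av}{\boldsymbol{a}}
\newcommand{\bv}{\boldsymbol{b}}
\newcommand{\ev}{\boldsymbol{e}}

\begin{document}
\title{The Zero-Rate Reliability Function of Privacy Amplification for Uniform Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The best exponential decay of the information leaked in privacy amplification is known above a critical key rate and is open below it. We determine its zero-rate limit for uniform bits with arbitrary classical or quantum side information, optimized over all hash functions. For relative entropy and squared purified distance, the limit is $-\frac12\log(2e^{-H_2}-1)$, where $H_2$ is the sandwiched conditional collision entropy. For each fixed key length, we find the minimum leakage up to a constant factor. Its prefactor is $1$ if the states of the adversary commute and $n^{-1/2}$ otherwise. We also show that the exponent at a small rate $R$ lies $R^{1/2+o(1)}$ below its limit, and we obtain the limit in trace distance for symmetric side information.
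\end{abstract}

\section{Introduction}

Let $\Xb=X_1,\ldots,X_n$ be independent uniform bits. For each $i$, an adversary holds a finite-dimensional quantum system in the state $\rho_{X_i}$. We write $\rho_{\xb}=\rho_{x_1}\otimes\cdots\otimes\rho_{x_n}$, $\sigma=\frac12(\rho_0+\rho_1)$ and $\sigma_n=\sigma^{\otimes n}$. A hash function $f:\{0,1\}^n\to\{0,1\}^k$ produces a key with $M=2^k$ possible values. The actual and ideal joint states of the key and the adversary are
\begin{equation}
\rho^f=\bigoplus_z\omega_z,\qquad \rho^{\rm id}=\bigoplus_z\frac{\sigma_n}{M},\qquad\text{where}\quad \omega_z=2^{-n}\sum_{\xb:f(\xb)=z}\rho_{\xb}.
\end{equation}
Making these states close is the task of privacy amplification \cite{BBCM}. The leakage is measured by the relative entropy, the squared purified distance or the trace distance,
\begin{equation}
D(f)=D(\rho^f\|\rho^{\rm id}),\qquad P^2(f)=1-F(\rho^f,\rho^{\rm id})^2,\qquad T(f)=\tfrac12\|\rho^f-\rho^{\rm id}\|_1,
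\end{equation}
where $F(\rho,\rho')=\|\sqrt\rho\sqrt{\rho'}\|_1$. For $\Lambda\in\{D,P^2,T\}$, let $\Lambda^*(n,k)$ be the minimum of $\Lambda(f)$ over all $f$. Selecting $f$ with a public random seed cannot improve on this minimum. At rate $R$ we take $k=\lfloor nR/\log2\rfloor$, and we denote by $\underline E_\Lambda(R)$ and $\overline E_\Lambda(R)$ the lower and upper limits of $-\frac1n\log\Lambda^*(n,k)$. These define the reliability function, or security exponent.

Hayashi \cite{H11,H15} showed that, for $D$ and $P^2$, universal hashing attains
\begin{equation}
E_{\rm r}(R)=\max_{0\le s\le1}s\big(H_{1+s}-R\big),\qquad H_{1+s}=-\frac1s\log\sum_x\Tr\Big(\sigma^{\frac{-s}{2(1+s)}}\frac{\rho_x}{2}\sigma^{\frac{-s}{2(1+s)}}\Big)^{1+s}.
\end{equation}
Hayashi and Tan \cite{HT} in the classical case, and Li, Yao and Hayashi \cite{LYH} in the quantum case, proved that no hash function exceeds
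\begin{equation}
E_{\rm sp}(R)=\sup_{s\ge0}s\big(H_{1+s}-R\big).
\end{equation}
These bounds meet above a critical rate. The examples in \cite{LYH} show that neither is tight in general below it, and the low-rate exponent is left open there.

\subsection{Low rates}

The corresponding gap in channel coding is closed at rate zero, where Gallager's expurgated exponent \cite{Gal} meets the converse of Shannon, Gallager and Berlekamp \cite{SGB}. In privacy amplification, Watanabe \cite{Wat} derived an expurgated exponent for linear hash functions when a uniform bit is observed through a binary erasure or binary symmetric channel. Renes \cite{Ren} used a duality with data compression to transfer coding bounds to linear hash functions, and concluded that the low-rate problem is combinatorial. That duality is restricted to linear maps. Recent converses in trace distance \cite{RC,CGLQ} concern random ensembles rather than the best function.

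What is missing is a converse that matches expurgation and applies to every hash function. The bound $E_{\rm sp}$ does not serve this purpose. For the binary symmetric channel it is infinite at all sufficiently small rates.

\subsection{Resilient functions}

The closest converse that allows nonlinear maps comes from a zero-leakage problem. A function is $t$-resilient if its output remains uniform when any $t$ input bits are fixed \cite{Chor}. Friedman \cite{Fri} and Bierbrauer, Gopalakrishnan and Stinson \cite{BGS} bounded the resilience of arbitrary functions by spectral and linear programming arguments. In particular, a $k$-bit output satisfies the Plotkin-type bound $t+1\le\theta_kn$, where
\begin{equation}
\theta_k=\frac{2^{k-1}}{2^k-1}.
\end{equation}
Our Lemma~\ref{lem:spec} is a weighted form of this bound. The additional step is to show that the same spectrum controls the leakage to an arbitrary quantum adversary, from above and from below.

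\subsection{Contribution}

\begin{itemize}
\item In Section~\ref{sec:main}, we determine the zero-rate reliability function under $D$ and $P^2$ for every pair $\rho_0,\rho_1$. We also give the minimum leakage for every fixed key length up to a constant factor, and the behavior of the exponent near rate zero. For $T$, our bounds coincide when the side information is symmetric.
\item In Section~\ref{sec:method}, we compare the leakage of any hash function with a weight enumerator. The comparison is non-asymptotic and assumes neither linearity of the function nor symmetry of the states.
\end{itemize}
We do not determine the exponent at positive rates below the critical rate, and we do not treat biased or nonbinary sources.

\subsection{Notation}

Logarithms are natural. We restrict the Hilbert space to the support of $\sigma$ and define
\begin{equation}
\Delta=\tfrac12(\rho_0-\rho_1),\qquad \kappa=\Tr\big(\sigma^{-1/2}\Delta\,\sigma^{-1/2}\Delta\big),\qquad \tau=\|\Delta\|_1 .
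\end{equation}
We exclude the trivial cases in which $\rho_0$ and $\rho_1$ are equal or have orthogonal supports. Since $-\sigma\le\Delta\le\sigma$, we then have $0<\kappa\le\tau<1$. We set $\gamma=0$ if $\rho_0$ and $\rho_1$ commute, and $\gamma=\frac12$ otherwise. For $\sv\in\{0,1\}^n$, $|\sv|$ is the Hamming weight and $\chi_{\sv}(\xb)=(-1)^{\sv\cdot\xb}$. The $i$-th unit vector is $\ev_i$. Positive constants $c,C$ depend only on $\rho_0,\rho_1$, and $C_k$ may also depend on $k$. Their values may change between formulas.

\section{Main Results}
\label{sec:main}

The results are stated here in order of increasing key length, followed by the trace distance. They rest on the method of Section~\ref{sec:method} and are proved in Sections~\ref{sec:p1}--\ref{sec:p3}.

\subsection{Keys of fixed length}

\begin{theorem}\label{th:fixed}
For all $n,k\ge1$, every hash function satisfies
\begin{equation}\label{eq:conv}
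D(f)\ge P^2(f)\ge c\,n^{-\gamma}\kappa^{\theta_kn}.
\end{equation}
For $n\ge2^k$, there is a linear hash function with $D(f)\le C_k\,n^{-\gamma}\kappa^{\theta_kn}$.
\end{theorem}
\begin{proof}
The converse combines Lemmas~\ref{lem:spec} and~\ref{lem:leak}. The linear function is given by a repeated simplex code. Details are in Section~\ref{sec:p1}.
\end{proof}

Thus, for fixed $k$, both $D^*(n,k)$ and $(P^2)^*(n,k)$ are of exact order $n^{-\gamma}\kappa^{\theta_kn}$. Nonlinear functions can gain at most a constant factor over linear ones.

\subsection{Positive rates}

For $t\in(0,1)$, define the expurgated exponent
\begin{equation}
E_{\rm ex}(R,t)=\sup_{r\ge1}\;-r\Big(\log\frac{1+t^{1/r}}2+R\Big).
\end{equation}

\begin{theorem}\label{th:rate}
Let $\Lambda\in\{D,P^2\}$. For every $R>0$,
\begin{equation}\label{eq:sand}
E_{\rm ex}(R,\kappa)\le\underline E_\Lambda(R)\le\overline E_\Lambda(R)\le\frac12\log\frac1\kappa .
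\end{equation}
For all sufficiently small $R>0$,
\begin{equation}\label{eq:sqrt}
\Big(\frac12-\sqrt{\frac R2}\Big)\log\frac1\kappa\le\underline E_\Lambda(R)\le\overline E_\Lambda(R)\le\Big(\frac12-\frac1{4e}\sqrt{\frac{R}{\log(1/R)}}\Big)\log\frac1\kappa+R .
\end{equation}
\end{theorem}
\begin{proof}
The lower bounds follow by expurgating random linear hash functions. The upper bounds use the first and higher moments of the spectrum. See Section~\ref{sec:p2}.
\end{proof}

\begin{corollary}[Zero-rate reliability]\label{cor:zero}
For $\Lambda\in\{D,P^2\}$, both $\underline E_\Lambda(R)$ and $\overline E_\Lambda(R)$ converge, as $R\downarrow0$, to
\begin{equation}
E(0^+)=\frac12\log\frac1\kappa=-\frac12\log\big(2e^{-H_2}-1\big)>E_{\rm r}(0).
\end{equation}
Each of them lies $R^{1/2+o(1)}$ below this limit.
\end{corollary}
\begin{proof}
The limit and the rate of convergence follow from \eqref{eq:sqrt}. Substituting $\rho_x=\sigma+(-1)^x\Delta$ and using $\Tr\Delta=0$ gives $e^{-H_2}=(1+\kappa)/2$. The function $sH_{1+s}$ is concave and nonnegative on $[0,\infty)$, hence nondecreasing, so $E_{\rm r}(0)=H_2$. The strict inequality is $\sqrt\kappa<(1+\kappa)/2$.
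\end{proof}

\subsection{Trace distance}

Define
\begin{equation}\label{eq:tau0}
\tau_0=\max\big\{\Tr L\Delta:\ L=L^\dagger,\ \|L\|\le1,\ \Tr L\sigma=0\big\}.
\end{equation}
We call the side information \emph{symmetric} if a unitary exchanges $\rho_0$ and $\rho_1$. This includes all binary-input output-symmetric channels and all pairs of pure states.

\begin{theorem}\label{th:trace}
We have $\tau/2\le\tau_0\le\tau$, with $\tau_0=\tau$ for symmetric side information. Moreover,
\begin{equation}\label{eq:tr1}
\tfrac14\tau_0^{\theta_kn}\le T^*(n,k)\le C_k\,\tau^{\theta_kn},
\end{equation}
and, for every $R>0$,
\begin{equation}\label{eq:tr2}
E_{\rm ex}(R,\tau)\le\underline E_T(R)\le\overline E_T(R)\le\frac12\log\frac1{\tau_0}.
\end{equation}
In particular, when $\tau_0=\tau$, the zero-rate reliability in trace distance is $\frac12\log\frac1\tau$.
\end{theorem}
\begin{proof}
The converse applies Lemma~\ref{lem:spec} to a test built from the maximizer in \eqref{eq:tau0}. See Section~\ref{sec:p3}.
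\end{proof}

\subsection{Special case: classical side information}

If the adversary observes a random variable $Y$, then $\gamma=0$ and
\begin{equation}
\kappa=\EE\big[(1-2P_{X|Y}(1|Y))^2\big],\qquad \tau=\EE\big|1-2P_{X|Y}(1|Y)\big|.
\end{equation}
Corollary~\ref{cor:zero} gives $E(0^+)=-\log|1-2p|$ for a binary symmetric channel with crossover probability $p$. For an erasure channel with erasure probability $\epsilon$, it gives $E(0^+)=-\frac12\log(1-\epsilon)$.

\subsection{Numerical example}

The table compares the exact limit with the earlier bounds, in nats. The second row uses $\kappa=\sqrt{1-v^2}$ for pure states whose overlap has modulus $v$. In the third row, the side information is not symmetric.
\begin{center}
\begin{tabular}{lcccc}
\hline
Side information & $\kappa$ & $E_{\rm r}(0)$ & $E(0^+)$ & $E_{\rm sp}(0)$\\
\hline
Binary symmetric channel, $p=0.1$ & $0.640$ & $0.198$ & $0.223$ & $\infty$\\
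Pure states, $v=0.9$ & $0.436$ & $0.331$ & $0.415$ & $0.830$\\
$\rho_0=\operatorname{diag}(1,0)$, $\rho_1=\operatorname{diag}(\frac12,\frac12)$ & $0.333$ & $0.405$ & $0.549$ & $1.386$\\
\hline
\end{tabular}
\end{center}

\section{Spectrum method}
\label{sec:method}

We attach to each hash function a nonnegative spectrum, which for a linear function counts the words of a code. We then show that two quadratic forms, one below the leakage and one above it, are diagonal in this spectrum.

\subsection{Spectrum of a hash function}

Let $g_z(\xb)=\mathbf 1[f(\xb)=z]-1/M$ and $\hat g_z(\sv)=2^{-n}\sum_{\xb}g_z(\xb)\chi_{\sv}(\xb)$. Let $\Delta_{\sv}$ be the tensor product whose $i$-th factor is $\Delta$ if $s_i=1$ and $\sigma$ if $s_i=0$. Since $\rho_{\xb}=\sum_{\sv}\chi_{\sv}(\xb)\Delta_{\sv}$, we have
\begin{equation}\label{eq:A}
A_z\triangleq\omega_z-\frac{\sigma_n}M=\sum_{\sv}\hat g_z(\sv)\Delta_{\sv}.
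\end{equation}
The \emph{spectrum} of $f$ is
\begin{equation}
B_f(\sv)=M\sum_z\hat g_z(\sv)^2\ge0.
\end{equation}
Observe that $\sum_zg_z(\xb)g_z(\xb')=\mathbf 1[f(\xb)=f(\xb')]-1/M$. Parseval's identity therefore gives, for every $\av\in\{0,1\}^n$,
\begin{equation}\label{eq:coll}
\sum_{\sv}B_f(\sv)\chi_{\sv}(\av)=M\,\PP\big[f(\Xb)=f(\Xb\oplus\av)\big]-1 .
\end{equation}
Taking $\av=\boldsymbol0$ shows that $B_f$ has total mass $M-1$. Summing \eqref{eq:coll} over $\av=\ev_1,\ldots,\ev_n$ gives $\sum_{\sv}B_f(\sv)(n-2|\sv|)\ge-n$. Under the probability distribution $B_f/(M-1)$, the mean of $|\sv|$ is thus at most $nM/(2(M-1))=\theta_kn$. Jensen's inequality can now be applied to the decreasing convex function $w\mapsto t^w$.

If $f(\xb)=G\xb$ for a binary $k\times n$ matrix $G$ of any rank, then
\begin{equation}\label{eq:ling}
g_z=\frac1M\sum_{u\in\{0,1\}^k,\ u\ne0}(-1)^{u\cdot z}\chi_{G^{\mathsf T}u}.
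\end{equation}
Orthogonality of the characters in $z$ then evaluates $B_f$. We have obtained the following.

\begin{lemma}\label{lem:spec}
For every $f$ and $t\in(0,1]$,
\begin{equation}
\sum_{\sv}B_f(\sv)\,t^{|\sv|}\ge(M-1)\,t^{\theta_kn}.
\end{equation}
If $f(\xb)=G\xb$, then $B_f(\sv)$ is the number of $u\ne0$ with $G^{\mathsf T}u=\sv$.
\end{lemma}

\subsection{Two quadratic forms}

Work in an eigenbasis of $\sigma$, with eigenvalues $\lambda_a>0$, and write $\lambda_{\av}=\prod_i\lambda_{a_i}$. Let $m$ be the arithmetic mean $m_{\rm ar}(p,q)=(p+q)/2$ or the logarithmic mean $m_{\log}(p,q)=(p-q)/(\log p-\log q)$, with $m_{\log}(p,p)=p$. For Hermitian operators, set
\begin{equation}\label{eq:form}
J_m(A)_{\av\bv}=\frac{A_{\av\bv}}{m(\lambda_{\av},\lambda_{\bv})},\qquad
\langle A,A'\rangle_m=\Tr AJ_m(A')=\sum_{\av,\bv}\frac{\overline{A_{\av\bv}}A'_{\av\bv}}{m(\lambda_{\av},\lambda_{\bv})}.
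\end{equation}
These are the Bures and Bogoliubov--Kubo--Mori metrics at $\sigma_n$ \cite{Petz}. Neither is multiplicative under tensor products, but both means are homogeneous, and this is enough to diagonalize them.

Suppose that $s_i=1$ and $s_i'=0$. Only terms with $a_i=b_i$ contribute to $\langle\Delta_{\sv},\Delta_{\sv'}\rangle_m$. In those terms, the factor $\lambda_{a_i}$ from $\Delta_{\sv'}$ cancels the same factor in the denominator. The sum over $a_i$ then equals $\Tr\Delta=0$. By symmetry of the form, $\langle\Delta_{\sv},\Delta_{\sv'}\rangle_m=0$ whenever $\sv\ne\sv'$.

Now let $\sv=\sv'$. By the same cancellation, each coordinate with $s_i=0$ contributes $\Tr\sigma=1$. For the other coordinates, note that $\kappa=\sum_{a,b}|\Delta_{ab}|^2/\sqrt{\lambda_a\lambda_b}$. Draw a pair $(a,b)$ with probability $|\Delta_{ab}|^2/(\kappa\sqrt{\lambda_a\lambda_b})$ and put $\xi=\log(\lambda_a/\lambda_b)$. This variable is bounded and symmetric. Let $Z_w$ be a sum of $w$ independent copies of $\xi$. With $y=\log(p/q)$, we have
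\[
m_{\rm ar}(p,q)=\sqrt{pq}\cosh(y/2),\qquad m_{\log}(p,q)=\sqrt{pq}\,\frac{\sinh(y/2)}{y/2}.
\]
Consequently $\langle\Delta_{\sv},\Delta_{\sv}\rangle_{\rm ar}=\kappa^{|\sv|}\alpha_{|\sv|}$ and $\langle\Delta_{\sv},\Delta_{\sv}\rangle_{\log}=\kappa^{|\sv|}\beta_{|\sv|}$, where
\begin{equation}
\alpha_w=\EE\sech(Z_w/2),\qquad \beta_w=\EE\,\frac{Z_w/2}{\sinh(Z_w/2)},\qquad \alpha_w\le\beta_w\le1.
\end{equation}

It remains to estimate these factors. We have $\xi=0$ almost surely exactly when $\Delta_{ab}=0$ for all $\lambda_a\ne\lambda_b$, that is, when $\rho_0$ and $\rho_1$ commute. In that case $\alpha_w=\beta_w=1$.

Otherwise, let $V>0$ be the variance of $\xi$ and let $|\xi|\le K$. The Kolmogorov--Rogozin inequality \cite{Rog} states that a sum of $w$ independent copies of a nondegenerate variable satisfies $\sup_y\PP[y\le Z_w\le y+1]\le C/\sqrt{w+1}$. The function defining $\beta_w$ decays exponentially, so summing over unit intervals gives $\beta_w\le C/\sqrt{w+1}$.

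For the lower bound, let $j=\lfloor w/2\rfloor\ge1$. By Chebyshev's inequality, $Z_j$ lies with probability at least $\frac12$ in a union of $N\le2\sqrt{2jV}+1$ disjoint unit intervals. By Cauchy--Schwarz, $Z_j$ and an independent copy $Z_j'$ lie in the same one of these intervals with probability at least $1/(4N)$. Symmetry of $\xi$ implies that $Z_{2j}$ has the law of $Z_j-Z'_j$. Hence $\PP[|Z_w|\le1+K]\ge1/(4N)$, and so $\alpha_w\ge c/\sqrt{w+1}$. For $w\le1$ this bound is immediate. Together with \eqref{eq:A}, this proves the next lemma.

\begin{lemma}\label{lem:diag}
For every $f$,
\begin{equation}
M\sum_z\langle A_z,A_z\rangle_{\rm ar}=\sum_{\sv}B_f(\sv)\kappa^{|\sv|}\alpha_{|\sv|},\qquad
M\sum_z\langle A_z,A_z\rangle_{\log}=\sum_{\sv}B_f(\sv)\kappa^{|\sv|}\beta_{|\sv|}.
\end{equation}
For all $w\ge0$, $c(w+1)^{-\gamma}\le\alpha_w\le\beta_w\le\min\{1,C(w+1)^{-\gamma}\}$.
\end{lemma}

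\subsection{Comparison with the leakage}

We use two standard facts \cite{Tom}: measurements do not decrease $F$, and $D(\rho\|\rho')\ge-\log F(\rho,\rho')^2$. The second gives $P^2(f)\le D(f)$.

The upper bound on $D(f)$ is a known comparison with the logarithmic form \cite{GR}, and we include its proof. The derivative of the operator logarithm at $\sigma_n/M$ is $MJ_{\log}$. Operator concavity therefore gives $\log\omega_z-\log(\sigma_n/M)\le MJ_{\log}(A_z)$ for invertible $\omega_z$. Multiply by $\omega_z=\sigma_n/M+A_z$ and take the trace. Since $\Tr\sigma_nJ_{\log}(A_z)=\Tr A_z$, we get
\[
\Tr\omega_z\Big(\log\omega_z-\log\frac{\sigma_n}M\Big)\le\Tr A_z+M\langle A_z,A_z\rangle_{\log}.
\]
This extends to singular $\omega_z$ by continuity. As $\sum_zA_z=0$,
\begin{equation}\label{eq:up}
D(f)\le M\sum_z\langle A_z,A_z\rangle_{\log}.
\end{equation}

For the lower bound on $P^2(f)$, we measure in the eigenbasis of the symmetric logarithmic derivative, as in quantum estimation \cite{BC}. Let $L_z=J_{\rm ar}(A_z)$. It is Hermitian and satisfies $\sigma_nL_z+L_z\sigma_n=2A_z$, so
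\begin{equation}\label{eq:Q}
Q\triangleq\sum_z\langle A_z,A_z\rangle_{\rm ar}=\sum_z\Tr A_zL_z=\sum_z\Tr\sigma_nL_z^2 .
\end{equation}
Read the key $z$ and then measure in an eigenbasis of $L_z$. Denote the observed eigenvalue by $\ell$, and the outcome distributions under $\rho^f$ and $\rho^{\rm id}$ by $p$ and $q$. Equation \eqref{eq:Q} becomes $\sum\ell(p-q)=Q$ and $\sum\ell^2q=Q/M$. Since $\omega_z\le\sigma_n$, we have $p\le Mq$, and therefore $(\sqrt p+\sqrt q)^2\le4Mq$. By Cauchy--Schwarz,
\[
Q^2\le\sum(\sqrt p-\sqrt q)^2\cdot\sum\ell^2(\sqrt p+\sqrt q)^2\le4Q\sum(\sqrt p-\sqrt q)^2 .
\]
Finally, $\sum(\sqrt p-\sqrt q)^2\le2(1-F(\rho^f,\rho^{\rm id}))\le2P^2(f)$. Thus $P^2(f)\ge Q/8$. Combining this with \eqref{eq:up} and Lemma~\ref{lem:diag} yields our main tool.

\begin{lemma}\label{lem:leak}
For every hash function,
\begin{equation}
\frac1{8M}\sum_{\sv}B_f(\sv)\kappa^{|\sv|}\alpha_{|\sv|}\le P^2(f)\le D(f)\le\sum_{\sv}B_f(\sv)\kappa^{|\sv|}\beta_{|\sv|}.
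\end{equation}
\end{lemma}

\section{Conclusions}

For uniform bits, the leakage of any hash function is governed by a spectrum that obeys the Plotkin bound. This determines the zero-rate reliability function in relative entropy and purified distance for all finite-dimensional side information, and shows that expurgated linear hashing attains it. In trace distance, the same conclusion holds for symmetric side information. Without symmetry, the zero-rate bounds of Theorem~\ref{th:trace} may differ, by at most $\frac12\log2$. The extension to biased sources is open. There the operator $P_X(0)\rho_0-P_X(1)\rho_1$ has nonzero trace, and the orthogonality behind Lemma~\ref{lem:diag} fails.

\section{Proof of Theorem \ref{th:fixed}}
\label{sec:p1}

We begin with the converse. Lemma~\ref{lem:diag} gives $\alpha_{|\sv|}\ge c\,n^{-\gamma}$ for all $\sv\in\{0,1\}^n$. By Lemmas~\ref{lem:leak} and~\ref{lem:spec},
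\[
P^2(f)\ge\frac{c\,n^{-\gamma}}{8M}\sum_{\sv}B_f(\sv)\kappa^{|\sv|}\ge\frac{c\,n^{-\gamma}}8\Big(1-\frac1M\Big)\kappa^{\theta_kn}.
\]
Since $M\ge2$, this is \eqref{eq:conv} with a constant independent of $k$.

For achievability, let $G$ contain each nonzero vector of $\{0,1\}^k$ as a column $\lfloor n/(M-1)\rfloor$ times, and let its remaining columns be zero. For every $u\ne0$, the word $G^{\mathsf T}u$ has weight
\begin{equation}\label{eq:w}
w=\frac M2\Big\lfloor\frac n{M-1}\Big\rfloor\ge\theta_kn-\frac M2 .
\end{equation}
For $n\ge M$ we also have $w\ge n/4$. The three lemmas now give, for $f(\xb)=G\xb$,
\[
D(f)\le(M-1)\kappa^w\beta_w\le C_k\,n^{-\gamma}\kappa^{\theta_kn}.
\]

\section{Proof of Theorem \ref{th:rate}}
\label{sec:p2}

We first prove the lower bounds. Fix $t\in(0,1)$ and $r\ge1$, and choose $G$ uniformly at random. For $u\ne0$, the word $G^{\mathsf T}u$ is uniform on $\{0,1\}^n$. Following Gallager's fractional-moment argument \cite{Gal}, subadditivity of $y\mapsto y^{1/r}$ gives
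\[
\EE\Big[\Big(\sum_{u\ne0}t^{|G^{\mathsf T}u|}\Big)^{1/r}\Big]\le M\Big(\frac{1+t^{1/r}}2\Big)^n .
\]
Hence some matrix satisfies
\begin{equation}\label{eq:exp}
\sum_{u\ne0}t^{|G^{\mathsf T}u|}\le M^r\Big(\frac{1+t^{1/r}}2\Big)^{rn}.
\end{equation}
For $t=\kappa$, the left side bounds $D(f)$ and $P^2(f)$ by Lemmas~\ref{lem:spec}--\ref{lem:leak}. This proves the lower bound in \eqref{eq:sand}.

Write $b=\log(1/t)$. Then
\[
\log\frac{1+t^{1/r}}2=-\frac b{2r}+\log\cosh\frac b{2r}\le-\frac b{2r}+\frac{b^2}{8r^2}.
\]
For $R\le b^2/8$, we may take $r=b/\sqrt{8R}\ge1$ and obtain
\begin{equation}\label{eq:exlow}
E_{\rm ex}(R,t)\ge\Big(\frac12-\sqrt{\frac R2}\Big)\log\frac1t .
\end{equation}
With $t=\kappa$, this is the lower bound in \eqref{eq:sqrt}.

The upper bound in \eqref{eq:sand} follows from \eqref{eq:conv}, because $\theta_k\to\frac12$ when $R>0$.

To prove the upper bound in \eqref{eq:sqrt}, we use a moment version of the linear programming method. It gives a term of the same order as the bound of \cite{MRRW} for codes. Let $\mu=B_f/M$, a measure of total mass at most one, and let $y(\sv)=1-2|\sv|/n=\frac1n\sum_i\chi_{\sv}(\ev_i)$. Let $N_d$ be the number of tuples $(i_1,\ldots,i_d)$ with $\ev_{i_1}\oplus\cdots\oplus\ev_{i_d}=\boldsymbol0$. Expanding $y^d$ and applying \eqref{eq:coll} to each term gives
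\begin{equation}\label{eq:mom}
\int y^d\,d\mu\ge\frac{N_d}{n^d}-\frac1M .
\end{equation}
Fix $1\le j\le n$ and put $a=\frac1e\sqrt{2j/n}<1$. Counting the tuples in which $j$ distinct indices each occur twice,
\[
N_{2j}\ge\binom nj\frac{(2j)!}{2^j}\ge\Big(\frac nj\Big)^j\Big(\frac{2j}e\Big)^{2j}2^{-j}=(na)^{2j}.
\]
Consider $h(y)=y^{2j}(y+a/2)$. By \eqref{eq:mom} with $d=2j$ and $d=2j+1$,
\[
\int h\,d\mu\ge\frac{a^{2j+1}}2-\frac2M .
\]
On the other hand, $h\le0$ for $y\le-a/2$, $h\le a^{2j+1}/4$ for $|y|\le a/2$, and $h\le2$ for $a/2<y\le1$. It follows that
\[
2\,\mu\{y>a/2\}\ge\frac{a^{2j+1}}4-\frac2M .
\]
If $Ma^{2j+1}\ge16$, then $\mu\{y>a/2\}\ge1/M$, or equivalently
\[
\sum_{\sv:\,|\sv|<n(1/2-a/4)}B_f(\sv)\ge1 .
\]
Lemmas~\ref{lem:diag} and~\ref{lem:leak} then give, for every $f$,
\begin{equation}\label{eq:last}
D(f)\ge P^2(f)\ge\frac{c\,n^{-\gamma}}{M}\,\kappa^{n(1/2-a/4)}.
\end{equation}

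Now take $x=R/(2\log(1/R))$ and $j=\lfloor xn\rfloor$. As $n\to\infty$,
\[
a\to\frac1e\sqrt{\frac R{\log(1/R)}},\qquad \frac1n\log\big(Ma^{2j+1}\big)\to R-x\log\frac{e^2}{2x}.
\]
The second limit is $(\frac12+o(1))R$ as $R\downarrow0$, so it is positive for small $R$. For such $R$, \eqref{eq:last} holds for all large $n$, and taking exponents completes the proof.

\section{Proof of Theorem \ref{th:trace}}
\label{sec:p3}

H\"older's inequality gives $\tau_0\le\tau$. Let $L_0=\operatorname{sign}\Delta$, taken to be zero on the kernel of $\Delta$, and let $\eta=\Tr L_0\sigma\in[-1,1]$. The operator $(L_0-\eta I)/(1+|\eta|)$ is feasible in \eqref{eq:tau0}, so $\tau_0\ge\tau/(1+|\eta|)\ge\tau/2$. If a unitary exchanges $\rho_0$ and $\rho_1$, then conjugation by it fixes $\sigma$ and maps $L_0$ to $-L_0$. In that case $\eta=0$ and $\tau_0=\tau$.

For the converse, let $L$ attain \eqref{eq:tau0}. Let $L_{\sv}$ be the tensor product whose $i$-th factor is $L$ if $s_i=1$ and $I$ otherwise, and set $O_z=\sum_{\sv}\hat g_z(\sv)L_{\sv}$. On a product of eigenvectors of $L$ with eigenvalues $\ell_1,\ldots,\ell_n\in[-1,1]$, the operator $O_z$ has eigenvalue $\EE\,g_z(Y_1,\ldots,Y_n)$, where the $Y_i$ are independent bits with $\EE(-1)^{Y_i}=\ell_i$. Hence $\|O_z\|\le1$.

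Since $\Tr\Delta=\Tr L\sigma=0$, we have $\Tr L_{\sv}\Delta_{\sv'}=\mathbf 1[\sv=\sv']\,\tau_0^{|\sv|}$. By \eqref{eq:A} and Lemma~\ref{lem:spec},
\[
2T(f)=\sum_z\|A_z\|_1\ge\sum_z\Tr O_zA_z=\frac1M\sum_{\sv}B_f(\sv)\tau_0^{|\sv|}\ge\frac12\tau_0^{\theta_kn}.
\]
This gives the converse parts of \eqref{eq:tr1} and \eqref{eq:tr2}.

For $f(\xb)=G\xb$, equations \eqref{eq:A} and \eqref{eq:ling}, the triangle inequality and $\|\Delta_{\sv}\|_1=\tau^{|\sv|}$ give
\[
2T(f)\le\sum_{u\ne0}\tau^{|G^{\mathsf T}u|}.
\]
The matrix in \eqref{eq:w} yields the upper bound in \eqref{eq:tr1}. The matrix in \eqref{eq:exp}, with $t=\tau$, yields the lower bound in \eqref{eq:tr2}. The last assertion follows from \eqref{eq:tr2} and \eqref{eq:exlow}.

\end{document}
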